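# Failure of KAM theory for Schrödinger equations with unbounded perturbations on higher-dimensional tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forced Schrödinger equations have quasi-periodic solutions on the circle even when the perturbation contains derivatives, and on every torus when it contains none. We show that the common generalization of these two theories is false. On $\mathbb T^n$, $n\ge2$, a generic smooth self-adjoint first-order perturbation with generic two-frequency forcing has no quasi-periodic solution, for any nonzero coupling, any mass and any Diophantine frequency. For $n\ge3$ this happens at arbitrarily small positive order. At order two, periodic solutions can also fail to exist, and small time-periodic perturbations of the flat metric can make Sobolev norms grow exponentially.

## 1. Introduction

### Previous results

Consider
$$iu_t=\Delta u+\varepsilon f(\omega t,x,u,\nabla u,\nabla^2u),\qquad x\in\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n,\quad \omega\in\mathbb R^d .$$

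For $n=1$, Feola and Procesi [FP], building on [BBM], proved that for every sufficiently smooth $f$ satisfying their reversibility hypothesis there are linearly stable quasi-periodic solutions, for all small $\varepsilon$ and most frequencies. Feola [Fe] proved a Hamiltonian version under a nondegeneracy condition.

For $n\ge2$, quasi-periodic solutions are known when $f$ contains no derivatives, by work of Bourgain [Bo], Eliasson–Kuksin [EK] and Berti–Bolle [BB].

The case of derivatives in higher dimension is described in [FP] as "completely open". Later results use special structure:

- Corsi–Montalto [CM] treat the Kirchhoff equation, whose leading coefficient does not depend on $x$.
- Feola–Montalto–Terracina [FMT] and You–Yuan [YY2] construct quasi-periodic travelling waves, for water waves and for a quasi-linear Schrödinger equation respectively.
- You–Yuan [YY1] treat fractional derivatives with a single frequency.

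For linear equations, Bambusi–Langella–Montalto [BLM] proved that Sobolev norms grow more slowly than any power of $t$ under self-adjoint pseudodifferential perturbations of order less than two.

### New results

We answer the general question in the negative. Let $D=-i\nabla_x$ and consider the Hamiltonian equation
$$iu_t=H(\omega t)u+\varepsilon g(\omega t,x),\qquad H(\varphi)=-\Delta+\rho+\varepsilon P(\varphi),\tag{1}$$
where $\rho\in\mathbb R$ and $P(\varphi)$ is symmetric. (Complex conjugation changes the sign of $\Delta$.) In all our cases the propagator is unitary and preserves each $H^s$.

A quasi-periodic solution $u(\omega t,x)$ is a solution of
$$Lu=-\varepsilon g,\qquad L=-i\omega\cdot\partial_\varphi+H(\varphi).\tag{2}$$
"Generic" means belonging to a dense $G_\delta$ set in the $C^\infty$ topology.

**Theorem 1.** *Let $d=2$ and consider either of the following classes.*

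*(I) $n\ge2$ and $P=P_b=\frac12(b\cdot D+D\cdot b)$, with $b\in C^\infty(\mathbb T^{2+n};\mathbb R^n)$.*

*(II) $n\ge3$, $\delta\in(0,\frac12]$ is fixed, and $P=P_b=\frac12(b|D|^\delta+|D|^\delta b)$, with $b\in C^\infty(\mathbb T^{2+n};\mathbb R)$.*

*For generic $(b,g)$ the following holds for every $\varepsilon\ne0$, every $\rho$ and every Diophantine $\omega$. Equation (2) has no solution in $L^2(\mathbb T^{2+n})$, and every solution of (1) satisfies $\sup_{t\ge0}\|u(t)\|_{L^2}=\infty$.*

For $\delta=0$ and $\rho>0$, [BB, Theorem 1.1] gives smooth solutions for most parameters. So for $n\ge3$, order zero is the exact threshold for a general KAM theorem. Data depending on only two angles give counterexamples for every $d\ge2$.

At order two, one frequency is enough.

**Theorem 2.** *Let $n\ge2$ and $d=1$. There are a smooth real symmetric matrix field $A(\varphi,x)$ with $|A|\le\frac12$ and an open dense set $\mathcal E\subset(0,1)$ such that $P=-\operatorname{div}(A\nabla)$ has the following properties.*

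*(i) Let $g=0$. For each $\varepsilon\in\mathcal E$ there is $\Lambda>1$ such that, for every $\omega>0$ and $\rho$, an open dense set of data in $C^\infty(\mathbb T^n)$ gives*
$$\|u(t)\|_{H^s}\ge c\,\Lambda^{s\omega t/2\pi}\qquad(s>0,\ t\ge0),$$
*with $c>0$ independent of $t$.*

*(ii) For generic $g$, and for all $\varepsilon\in\mathcal E$, $\omega>0$, $\rho\in\mathbb R$ and $s>0$, no solution of (1) is bounded in $H^s$ on $[0,\infty)$.*

In particular, the restriction on the order in [BLM] is sharp.

These examples are Hamiltonian, and we do not impose the symmetries of [FP] on them. The literal extension of [FP] also fails, for a simpler, non-Hamiltonian reason.

**Proposition 3.** *Let $n\ge2$. There is a smooth real $g$, even in $\varphi$ and odd in $x$, such that*
$$iu_t=\Delta u+\varepsilon\big(\Delta u+\sin x_1\,\partial_{x_2}u+g(\omega t,x)\big)$$
*has no $L^2$ quasi-periodic solution for any $\varepsilon>0$ and any $\omega$ with $\omega_1\ne0$. This perturbation satisfies the $n$-dimensional form of Hypothesis 1 of [FP].*

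**Scope.** The examples are affine in $u$, as the theorems of [FP, Fe, BB] allow. We make no claim about analytic or translation-invariant equations.

Adding terms that vanish to second order in $(u,\nabla u,\nabla^2u)$ cannot restore the usual small solutions. If the forcing $\kappa\varepsilon g$ gave solutions $u_\kappa=O(\kappa)$ in $C^2$ along a sequence $\kappa\to0$, a weak limit of $u_\kappa/\kappa$ would solve (2).

Theorem 1 also obstructs smooth reducibility. Suppose $L$ had an orthonormal eigenbasis, with eigenvalues $E_j$, in which $g$ has summable coefficients $g_j$. Then
$$\int_{\mathbb R}\sum_j\min\big(1,|g_j|^2(E_j+s)^{-2}\big)\,ds=4\sum_j|g_j|<\infty,$$
so (2) would be solvable for almost every $\rho$.

### Ideas and credit

When $n\ge2$, two modes $\xi,\xi+m$ can be resonant with $|\xi|$ much larger than $|m|$. An unbounded perturbation then turns a tiny Fourier coefficient into a large coupling. For Theorem 1 we use this to plant an almost invariant line bundle with nonzero Chern number. The role of Chern numbers in two-frequency driving is known from [MRH, CMC]; see also [Az]. The resulting obstruction is the one familiar from Heisenberg nilflows [FF]. Lemma 4 is a version of the all-orders adiabatic expansion [Nen].

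For Theorem 2 we repeatedly capture a wave in a resonance, move the resonance, and release the wave. This is inspired by classical separatrix crossing [Nei] and exponential Fermi acceleration [GRT, Tu]. Logarithmic escape functions at hyperbolic points are standard; see [BZ].

Proposition 3 combines Davies's quasimodes [Da] with Hörmander's duality argument for non-solvability.

Notation is local to each section, and $\|\cdot\|$ denotes an $L^2$ or operator norm.

## 2. Proof of Theorem 1

Let $\mathcal K_M\subset\mathbb R^4$ be the compact set of $\lambda=(\varepsilon,\rho,\omega)$ such that
$$M^{-1}\le|\varepsilon|\le M,\qquad|\rho|,|\omega|\le M,\qquad|\omega\cdot\ell|\ge M^{-1}|\ell|^{-M}\quad(\ell\in\mathbb Z^2\setminus0).$$
Fix $M$. A parameter $\mu$ will tend to infinity after all other choices are made. Estimates are uniform in $\lambda\in\mathcal K_M$. For functions of $\varphi$, the symbols $O(\cdot)$ and $o(\cdot)$ refer to every $C^r([0,2\pi]^2)$ norm.

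### 2.1. Twisted functions

For $q\in\mathbb Z$, call a function on $\mathbb R^2$ *$q$-twisted* if it is $2\pi$-periodic in $\varphi_2$ and
$$a(\varphi_1+2\pi,\varphi_2)=e^{iq\varphi_2}a(\varphi).$$
The operator $\nabla_q=-i\omega\cdot\partial_\varphi-q\omega_2\varphi_1/2\pi$ preserves this class. If $f$ is $(-q)$-twisted, then $fa$ is periodic and
$$-i\omega\cdot\partial_\varphi(fa)=(\nabla_{-q}f)a+f\nabla_qa.\tag{3}$$

Call a smooth Hermitian matrix $N(\varphi)$ on $\mathbb T^2$ *topological* if it has an everywhere simple eigenvalue whose eigenline bundle has nonzero Chern number. By the classification of line bundles on $\mathbb T^2$, this eigenvalue has a smooth $q$-twisted unit eigenvector for some $q\ne0$. We need two examples.

**(E1)** If $s\in C^\infty(\mathbb T^2;\mathbb R)$ changes sign, then $N=\begin{pmatrix}0&\bar w\\ w&s\end{pmatrix}$ is topological for a suitable $w$.

To see this, pick $\varphi_\pm$ with $\pm s(\varphi_\pm)>0$. Take a smooth map $\mathbf n:\mathbb T^2\to S^2$ of degree $\pm1$ for which $\varphi_\pm$ is the only preimage of $(0,0,\pm1)$. It is obtained by collapsing the complement of a disc containing both points to a point of the equator. Put $w=\mathbf n_1+i\mathbf n_2$. The segment from $(w,s)$ to $\mathbf n$ avoids $0$, so $(w,s)$ has degree $\pm1$. The eigenlines of $N$ are pull-backs of the Hopf bundle and its dual, and have Chern numbers $\pm1$.

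**(E2)** For a map $\mathbf n:\mathbb T^2\to S^2$ of degree one, the matrix $Nz=i\,\mathbf n\times z$ on $\mathbb C^3$ is topological and has zero diagonal. Its eigenvalues are $0,\pm1$. The eigenlines for $\pm1$ are $\mathbf n^*TS^2$ and its conjugate, with Chern numbers $\pm2$.

### 2.2. An adiabatic lemma

Let $Z$ be a finite subset of a lattice of indices, and let $\nu\ge\mu$. Let $\mathcal D$ be a constant real diagonal matrix vanishing on $Z$. Let $\mathcal B(\varphi)$ be a smooth periodic Hermitian matrix whose bandwidth is independent of $\mu$. Put $d_\alpha=\nu$ on $Z$ and $d_\alpha=|\mathcal D_\alpha|$ off $Z$.

**Lemma 4.** *Suppose that, for some $Q$ and for all fixed indices $\alpha,\beta$:*

*(a) $\nu^{-1}\mathcal B_{ZZ}=\varepsilon N+o(1)$, where $N$ is topological with twist $q$;*

*(b) $c_\alpha\nu\mu^{1/2}\le d_\alpha\le C_\alpha\mu^Q$ if $\alpha\notin Z$;*

*(c) $\mathcal B_{\alpha\beta}=O(\mu^{-1/4}\sqrt{d_\alpha d_\beta})$ unless $\alpha,\beta\in Z$.*

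*Then for every $A$ there are a $q$-twisted unit vector $a=O(1)$, supported in a fixed finite set of indices, and a real periodic function $E=O(\nu)$, such that*
$$(\nabla_q+\mathcal D+\mathcal B-E)a=O(\mu^{-A}).$$

*Proof.* By (a), $\nu^{-1}\mathcal B_{ZZ}$ has a uniformly isolated simple eigenvalue $\kappa$ with a $q$-twisted unit eigenvector $a^0=O(1)$. Substitute $a=\nu^{1/2}d^{-1/2}z$ and $E=\nu(\kappa+e)$, and multiply the equation by $\nu^{-1/2}d^{-1/2}$. Its left side becomes
$$\mathcal Jz-e\mathbf 1_Zz+\mu^{-1/4}\mathcal R(e)z,\qquad\mathcal J=(\nu^{-1}\mathcal B_{ZZ}-\kappa)\oplus\operatorname{sgn}\mathcal D.$$
By (b) and (c), $\mathcal R(e)$ is a banded operator, first order in $\varphi$ and affine in $e$, with coefficients $O(1)$. On $(a^0)^\perp$ the matrix $\mathcal J$ has an inverse that is $O(1)$.

Start with $(z,e)=(a^0,0)$. Suppose $(z,e)=(a^0,0)+O(\mu^{-1/4})$ has residual $r=O(\mu^{-j/4})$. Add $e'=\langle r,a^0\rangle$ to $e$, and add $-\mathcal J^{-1}(r-e'a^0)$ to $z$. The new residual is $O(\mu^{-(j+1)/4})$. This step preserves the twist of $z$ and the periodicity of $e$, and enlarges the support by a bounded amount. Undoing the substitution costs a factor $O(\mu^Q)$, so finitely many steps suffice.

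Dividing $a$ by $|a|=1+o(1)$ changes $E$ by $O(1)$. Now $|a|=1$, so $\langle(\nabla_q+\mathcal D+\mathcal B)a,a\rangle$ is real. Hence $\operatorname{Im}E=O(\mu^{-A})$, and we discard it. ∎

Only finitely many matrix entries enter this proof.

### 2.3. Planting a twisted state

**Lemma 5.** *Let $b_0$ be a real trigonometric polynomial whose $x$-average $\bar b(\varphi)$ is nonconstant, and let $r\ge1$. There are $Q\ge3$, $q\ne0$, a sequence $\mu\to\infty$, and smooth $b=b_\mu\to b_0$ in $C^r$ with the following property.*

*Fix $A$ and $K$. For large $\mu$ and each $\lambda\in\mathcal K_M$ there are $K$ "centres" $\xi\in\mathbb Z^n$, with $|\xi|\sim\mu^Q$ and mutual distances at least $\mu^2$. Each centre carries a $q$-twisted function*
$$\psi=e^{iS(\varphi,x)}\sum_\alpha a_\alpha(\varphi)e^{i\xi_\alpha\cdot x}$$
*and a real periodic function $E=O(\mu^{2Q})$ such that*
$$\sup_\varphi\|(\nabla_q+H-E)\psi\|_{L^2_x}\le C\mu^{-A}.$$
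*Here $S$ is real and bounded in $C^\infty(\mathbb T^{2+n})$. The sum has boundedly many terms, with distinct frequencies $\xi_\alpha=\xi+O(\mu)$, and $a=O(1)$ is a unit vector.*

*Proof in case (I).* Choose orthonormal vectors $e,v$ such that $\bar b\cdot e$ is nonconstant and $v\cdot p\ne0$ for all $p\in\mathbb Z^n\setminus0$. Choose $s_0$ so that $s=\bar b\cdot e-s_0$ changes sign, and take $w,N$ from (E1). Take primitive vectors $m\in\mathbb Z^n$ with $\mu=|m|\to\infty$ and $m/\mu\to e$. Put $Q=r+2$ and
$$b=b_0+2\mu^{1-Q}\operatorname{Re}\big(w(\varphi)e^{im\cdot x}\big)v.$$

Choose centres satisfying
$$\mu^{-Q}\xi=v+o(1),\qquad2\xi\cdot m+\mu^2=-\varepsilon s_0\mu+O(1).\tag{4}$$
For each integer $l$, the lattice points of the hyperplane $\xi\cdot m=l$ are $C\mu$-dense in it, because $m$ is primitive. The hyperplane needed in (4) passes within $O(\mu)$ of the origin and contains a direction tending to $v$. So $K$ separated centres exist.

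Let $S$ be the trigonometric polynomial with zero $x$-mean that solves
$$2\xi\cdot\nabla S=-\varepsilon\,\xi\cdot(b_0-\bar b).$$
It is bounded in $C^\infty$ by the choice of $v$. With $b_1=\varepsilon b_0+2\nabla S$ we have
$$e^{-iS}(\nabla_q+H)e^{iS}=\nabla_q-\Delta+\rho+P_{b_1}+\varepsilon P_{b-b_0}+V,$$
where $V=\omega\cdot\partial_\varphi S+|\nabla S|^2+\varepsilon b\cdot\nabla S$.

Use the modes $\xi_\alpha=\xi+p+jm$, with $\alpha=(p,j)\in\mathbb Z^n\times\mathbb Z$. On any fixed finite set of indices they are distinct for large $\mu$. Put $Z=\{(0,0),(0,1)\}$ and $\nu=\mu$. Write the conjugated operator as $\nabla_q+E_*+\mathcal D+\mathcal B$, where
$$E_*=|\xi|^2+\rho+\varepsilon\,\xi\cdot\bar b,\qquad\mathcal D_\alpha=|\xi_\alpha|^2-|\xi|^2\quad(\alpha\notin Z).$$
By (4),
$$\mathcal D_{(p,j)}=2\mu^Q(v\cdot p+o(1))\quad(p\ne0),\qquad\mathcal D_{(0,j)}=j(j-1)\mu^2+O(\mu).$$
This gives (b).

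The entries of $P_{b_1}$ are $\hat b_1(\xi_\alpha-\xi_\beta)\cdot(\xi_\alpha+\xi_\beta)/2$, and $\xi\cdot b_1=\varepsilon\,\xi\cdot\bar b$. Hence all entries of $\mathcal B$ are $O(\mu)$, which gives (c).

The diagonal entries of $\mathcal B_{ZZ}$ are $O(1)$ and
$$2\xi\cdot m+\mu^2+\varepsilon\bar b\cdot m+O(1)=\varepsilon\mu(s+o(1)).$$
Its lower off-diagonal entry is $\varepsilon\mu(w+o(1))$. This gives (a). Apply Lemma 4 and add $E_*$ to the resulting $E$.

*Proof in case (II).* Take a unit vector $v$ with $v\cdot p\neq0$ for all $p\in\mathbb Z^n\setminus0$, and unit vectors $e_1,e_2\perp v$ with $e_1\cdot e_2=\frac12$. Choose lattice vectors $m_0=0$ and $m_k=\mu e_k+O(1)$ for $k=1,2$. With $N$ from (E2) and $Q\delta>r+2$, put
$$b=b_0+\mu^{3/2-Q\delta}\sum_{k,l=0}^2N_{kl}(\varphi)e^{i(m_k-m_l)\cdot x}.$$
Choose centres with $\mu^{-Q}\xi=v+o(1)$, at distance $O(1)$ from the affine subspace $\{2\xi\cdot m_k+|m_k|^2=0,\ k=1,2\}$. Set
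$$S=0,\qquad\nu=\mu^{3/2},\qquad E_*=|\xi|^2+\rho+\varepsilon\bar b\,|\xi|^\delta,$$
and use the modes $\xi_\alpha=\xi+p+j_1m_1+j_2m_2$.

For $p\ne0$, the difference $|\xi_\alpha|^2-|\xi|^2$ is as in case (I). For $p=0$ it equals
$$(j_1^2+j_1j_2+j_2^2-j_1-j_2)\mu^2+O(\mu).$$
The coefficient vanishes only at the three modes $\xi+m_k$, which form $Z$. Thus (b) holds.

The term $b-b_0$ contributes entries $O(\nu)$ to $\mathcal B$, equal to $\varepsilon\nu(N+o(1))$ on $Z\times Z$. The diagonal of $\mathcal B$ is $O(\mu)$. The term $b_0-\bar b$ contributes entries $O(\mu^{Q/2})$, and only between indices with different $p$. For such indices $\sqrt{d_\alpha d_\beta}\ge c\mu^{Q/2+3/4}$. So (a) and (c) hold, and Lemma 4 applies. ∎

### 2.4. Test functions

Let $\Pi$ project onto the Fourier modes on $\mathbb T^{2+n}$ of length at most $\mu^{3Q}$. This cutoff does not depend on $A$.

**Lemma 6.** *In the setting of Lemma 5, each centre $\xi$ carries a smooth periodic function $\Psi$, with spatial frequencies within $\mu^2/3$ of $\xi$, such that*
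$$\|L\Psi\|\le C\mu^{-A},\qquad\|\Psi\|_{H^1}\le C\mu^{3A+2Q},\qquad\|\Pi\Psi\|\ge c.$$

*Proof.* Apply Lemma 5 with $2A$ in place of $A$. Since $\omega$ is Diophantine, $E=E_0+\omega\cdot\partial_\varphi\Theta$ with a real constant $E_0$ and a real periodic function $\Theta$, both $O(\mu^{2Q})$.

Fix $0\le\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. For $T\ge1$ put
$$F_T(s)=\chi(s/T)\exp\Big(-\frac i{\omega_1}\Big(E_0s+\frac{q\omega_2s^2}{4\pi}\Big)\Big),\qquad f_T(\varphi)=\sum_{j\in\mathbb Z}F_T(\varphi_1+2\pi j)e^{iqj\varphi_2}.$$
The function $f_T$ is $(-q)$-twisted. Because $q\ne0$, the Zak transform $F\mapsto f$ is a constant multiple of an $L^2$ isometry. It intertwines $-i\omega_1\partial_s+q\omega_2s/2\pi$ with $\nabla_{-q}$. Therefore
$$\|f_T\|\le CT^{1/2},\qquad\|(\nabla_{-q}+E_0)f_T\|\le CT^{-1/2},\qquad\langle f_T,f_1\rangle\ge c.$$

Set $\Psi_T=f_Te^{-i\Theta}\psi$. By (3) and direct differentiation,
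$$\|L\Psi_T\|\le CT^{-1/2}+CT^{1/2}\mu^{-2A},\qquad\|\Psi_T\|_{H^k}\le C_kT^{1/2}(T+\mu^{2Q})^k.$$
Take $T=\mu^{2A}$. This gives the first two bounds.

The Sobolev estimate for $\Psi_1$ gives $\|(1-\Pi)\Psi_1\|=O(\mu^{-\infty})$. Since $|a|=1$, we also have $\langle\Psi_T,\Psi_1\rangle\ge c$ and $\|\Psi_1\|\le C$. Hence $\|\Pi\Psi_T\|\ge c'$.

Finally, remove the spatial frequencies at distance more than $\mu^2/3$ from $\xi$. As $e^{iS}$ is bounded in $C^\infty$, this changes $\Psi_T$ by $O(\mu^{-\infty})$ in $H^2$. ∎

### 2.5. Conclusion

Let $\mathcal F_M$ be the set of $(b,g)$ for which $Lu=g$ has a solution with $\|u\|\le M$ for some $\lambda\in\mathcal K_M$. It is closed by weak compactness. By Baire's theorem, the assertion about (2) follows once we show that $\mathcal F_M$ has empty interior.

Fix $b_0$ as in Lemma 5, a trigonometric polynomial $g_0$, and $r\ge1$. Such pairs $(b_0,g_0)$ are dense. Take $b$ from Lemma 5 and put
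$$g=g_0+\mu^{2-A}\sum_{|(\ell,j)|\le\mu^{3Q}}\gamma_{\ell j}\,e^{i(\ell\cdot\varphi+j\cdot x)},$$
where the $\gamma_{\ell j}$ are independent standard complex Gaussians. Choose $A>2+3Q(r+n+2)$. Then $\|g-g_0\|_{C^r}\to0$ in probability.

Choose a $\mu^{-4A-2Q}$-net in $\mathcal K_M$ with $O(\mu^{16A+8Q})$ points, and an integer $K>8A+4Q$. At each net point, Lemma 6 gives $K$ test functions with disjoint Fourier supports, all orthogonal to $g_0$. Their pairings with $g$ are independent centred complex Gaussians with standard deviation at least $c\mu^{2-A}$. The probability that all $K$ have modulus at most $\mu^{1-A}$ is $O(\mu^{-2K})$.

So, with probability tending to one, every net point has a test function with $|\langle g,\Psi\rangle|>\mu^{1-A}$. Fix such a $g$.

Suppose that $L_\lambda u=g$ with $\|u\|\le M$ and $\lambda\in\mathcal K_M$. Let $\lambda'$ be a nearest net point and $\Psi$ its test function. Then
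$$\mu^{1-A}<|\langle u,L_\lambda\Psi\rangle|\le M\big(\|L_{\lambda'}\Psi\|+C|\lambda-\lambda'|\,\|\Psi\|_{H^1}\big)\le C\mu^{-A}.$$
This is impossible for large $\mu$. Hence $\mathcal F_M$ has empty interior.

It remains to show that a solution of (1) with $\sup_{t\ge0}\|u(t)\|\le B$ produces an $L^2$ solution of (2). Let $w(t,\varphi)$ be the value at time $t$ of the solution with zero initial datum and initial phase $\varphi-\omega t$. Then
$$i\partial_tw=Lw+\varepsilon g.$$
If the initial phase is $\omega s$ with $s\ge0$, this solution is $u(s+\cdot)$ minus a homogeneous solution of norm at most $B$. These phases are dense, so $\|w(t,\varphi)\|_{L^2_x}\le2B$ for all $t\ge0$ and all $\varphi$. Any weak limit of $T^{-1}\int_0^Tw\,dt$ as $T\to\infty$ solves (2). ∎

## 3. Proof of Theorem 2

Here $t$ denotes the phase $\varphi\in[0,2\pi]$. The mass only multiplies the propagator by a scalar phase, so we omit it until §3.5.

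### 3.1. Semiclassical tools

Let $\mathrm{Op}$ be the semiclassical Weyl quantization on $\mathbb T$ or $\mathbb T^2$, and let $\{f,f'\}=f_\xi\cdot f'_x-f_x\cdot f'_\xi$. Write $h=\tau^{19}$. Let $S$ be the class of symbols with $|\partial^\alpha f|\le C_\alpha\tau^{-8|\alpha|}$. Its effective Planck constant is $h\tau^{-16}=\tau^3$.

We use three standard facts [Hö, §§18.4–18.6]. They pass from Euclidean space to the torus by Bloch decomposition.

**(C1)** For $f,f'\in S$, the operator $\mathrm{Op}(f)$ is uniformly bounded, and
$$\mathrm{Op}(f)\mathrm{Op}(f')\in\mathrm{Op}\big(ff'+\tfrac h{2i}\{f,f'\}+\tau^6S\big).$$

**(C2)** (Fefferman–Phong.) If $0\le f\in S$, then $\mathrm{Op}(f)\ge-C\tau^6$.

**(C3)** Let $p$ be a quadratic polynomial in $\xi$ with smooth coefficients. Suppose $f\in S$ is constant outside a fixed bounded set and has third derivatives in $\tau^{-j}S$. Then
$$\tfrac ih[\mathrm{Op}(p),\mathrm{Op}(f)]\in\mathrm{Op}\big(\{p,f\}+h^2\tau^{-j}S\big).$$

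Let $U$ be the propagator from $t_0$ to $t_1$ of
$$ih^2\partial_t\psi=\sigma\,\mathrm{Op}(p(t))\psi,\tag{5}$$
with $\sigma$ in a compact subset of $(0,\infty)$. Write $\mathbf D\Phi=\partial_t\Phi+i\sigma h^{-2}[\mathrm{Op}(p),\Phi]$.

**Lemma 7.** *Let $\Phi(t)=\mathrm{Op}(\phi(t))$, where $\phi\in S$ is real and smooth in $t$. Suppose $\mathbf D\Phi\in\mathrm{Op}(\tau^{-5}S)$ and $\mathbf D\Phi\le\frac1{2(t_1-t_0)}$. Then*
$$\|\mathbf 1_{\Phi(t_1)\ge1}\,U\,\mathbf 1_{\Phi(t_0)\le0}\|=O(h^\infty).$$

*Proof.* Fix $N$ and put $l=N\log(1/h)$. For a solution $\psi$, let $w=e^{l\Phi}\psi$. Duhamel's formula for the derivative of an exponential gives
$$\frac d{dt}\|w\|^2=\int_{-l}^l\big\langle e^{s\Phi}(\mathbf D\Phi)e^{-s\Phi}w,w\big\rangle\,ds.$$
By (C1), $\|\mathrm{ad}_\Phi^j\mathbf D\Phi\|\le C_j\tau^{3j-5}$. Expand the integrand in $s$. The odd terms integrate to zero, and the even terms with $j\ge2$ contribute $o(1)\|w\|^2$. The Taylor remainder at a sufficiently high order is also negligible, since $\|e^{s\Phi}\|\le h^{-CN}$.

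Thus $\|w(t_1)\|\le2e^{l/2}\|w(t_0)\|$ for small $h$. The norm in the statement is therefore at most $2h^{N/2}$. ∎

We also use the following averaging formula. Suppose $f$ is supported in a compact union of regular periodic orbits of a one-degree-of-freedom Hamiltonian $q$, and has zero mean on each orbit. If $\mathcal T$ denotes the period, then
$$Y=-\frac1{\mathcal T}\int_0^{\mathcal T}s\,f\circ\exp(sH_q)\,ds\quad\text{solves}\quad\{q,Y\}=-f.\tag{6}$$
This solution is smooth, including in any parameters.

### 3.2. Capture, transport and release

On $T^*\mathbb T\ni(y,\eta)$ let
$$q=\zeta^2-a(t)^2\sin^2y,\qquad\zeta=\eta+b(t).$$
Here $a,b$ are smooth, $0\le a\le a_*$, and $a=0$ near $t_0$ and $t_1$. Assume that $\dot a\ne0$ when $0<a<a_*$, and that $\dot b=0$ unless $a=a_*$.

**Lemma 8.** *If $0<r_0<r_1<2a_*/\pi$, the propagator of (5) with $p=q$ satisfies*
$$\big\|\mathbf 1_{|hD+b(t_1)|\ge r_1}\,U\,\mathbf 1_{|hD+b(t_0)|\le r_0}\big\|=O(h^\infty).$$
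*The estimate is uniform when $(a,b)$ is replaced by $(\sqrt s\,a,\ sb+b_0)$, with $s$ near $1$ and $|b_0|\le1$.*

Away from the separatrix $q=0$, this is the adiabatic invariance of the action. A classical orbit can stay at a hyperbolic point and change its action. Step 3 of the proof uses the uncertainty principle to exclude this.

*Proof.* All constructions below depend smoothly on $s$ and $b_0$, so we suppress these parameters.

**Step 1: the action.** Put
$$I(E,a)=\frac1{2\pi}\int_0^{2\pi}(E+a^2\sin^2y)_+^{1/2}\,dy.$$
This function is continuous, and it is smooth where $E>-a^2$ and $E\ne0$. We have $I(E,0)=\sqrt{E_+}$ and $I(0,a)=2a/\pi$. For $a$ bounded below, $I_E=O(\log(1/|E|))$ near $E=0$.

Choose a smooth $\chi$ equal to $0$ below $r_0$ and to $1$ above $r_1$. Let $F(t,E)=\chi(I(E,a(t)))$.

Time averages $\langle\cdot\rangle$ on the orbits of $q$ have weight $dy/|\zeta|$. Hence $I_a=2a\langle\sin^2y\rangle I_E$, and for $q\ne0$,
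$$f:=\partial_t[F(t,q)]=\chi'(I)I_E\big(2\dot b\zeta-2a\dot a(\sin^2y-\langle\sin^2y\rangle)\big).$$
If $\dot b\,\chi'(I)\ne0$, then $a=a_*$ and $q<0$, so the orbit is trapped in a well and $\langle\zeta\rangle=0$. Thus $\langle f\rangle=0$ on every regular orbit.

Let $\beta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. For small $\delta>0$ put $\beta_\delta=\beta(q/\delta)$ and
$$F_\delta=(1-\beta_\delta)F(t,q)+\beta_\delta F(t,0).$$
This symbol is smooth, and
$$\partial_tF_\delta=(1-\beta_\delta)f+f_\delta,\qquad|f_\delta|\le C\log(1/\delta).\tag{7}$$
The error $f_\delta$ is supported where $|q|\le2\delta$ and $t\in\mathcal I$, for a compact set $\mathcal I\subset\{0<a<a_*\}$ independent of small $\delta$.

Solve $\{q,Y\}=-(1-\beta_\delta)f$ by (6), and put $\phi_0=F_\delta+hY/\sigma$. By (C3),
$$\mathbf D\,\mathrm{Op}(\phi_0)\in\mathrm{Op}(f_\delta+hS).$$
At $t_0$ and $t_1$ we have $\phi_0=\chi(|\zeta|)$.

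**Step 2: an escape function.** Choose $\gamma\in C_c^\infty(\{0<a<a_*\})$ equal to $1$ on $\mathcal I$. Define
$$\theta=\gamma(t)\beta(q),\qquad K=K(q)=(q^2+\tau^{12})^{-1/12},\qquad z_\pm=\zeta\pm a\sin y,$$
$$n_\pm=\frac{z_\pm}{(z_\pm^2+\tau^{16})^{1/2}},\qquad W=n_+^2+n_-^2,\qquad G=\log\frac{z_+^2+\tau^{16}}{z_-^2+\tau^{16}},\qquad X=G\cos y.$$
We have $q=z_+z_-$ and $\{q,z_\pm\}=\pm2a\cos y\,z_\pm$. Consequently
$$\{q,X\}=4aW\cos^2y-2\zeta G\sin y.\tag{8}$$

On $\operatorname{supp}\theta$, both $a$ and $K$ are bounded below, $\zeta$ is bounded, and $\zeta^2\le CW$. The two factors $z_\pm^2+\tau^{16}$ are bounded, and their product is at least $q^2+\tau^{32}\ge cK^{-36}$. Thus $1+G^2\le CK$ there. Young's inequality in (8) gives
$$\{q,X\}\ge cW-CK\sin^2y\quad\text{on }\operatorname{supp}\theta.\tag{9}$$

Let $\ell(q)=-\int_q^\infty\beta(E)^2K(E)^5\,dE$. It is bounded uniformly in $\tau$, because $K(E)^5\le|E|^{-5/6}$. For a small constant $c_1>0$, put
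$$\phi_1=\frac{\gamma^2}{2a\dot a}\,\ell(q)-\frac{c_1h}\sigma\,\theta^2K^4X\in S.$$

Note that $K\le\tau^{-1}$, and each derivative of $K$ costs $\tau^{-6}$. So the third derivatives of $\ell(q)$ lie in $\tau^{-17}S$. By (C3), the first term of $\phi_1$ produces a quantization error in $h\tau^{-17}S=\tau^2S$. The time derivative and the quantization error of the second term lie in $\tau^7\log(1/\tau)S$.

Since $\partial_tq=-2a\dot a\sin^2y$ on $\operatorname{supp}\gamma$, we obtain $\mathbf D\,\mathrm{Op}(\phi_1)\in\mathrm{Op}(R_1+\tau^2S)$, where
$$R_1=\partial_t\Big(\frac{\gamma^2}{2a\dot a}\Big)\ell(q)-\theta^2K^5\sin^2y-c_1\theta^2K^4\{q,X\}\in\tau^{-5}S.$$
For small $c_1$, (9) gives $R_1\le C-2c_2\theta^2K^4W$ with some $c_2>0$.

**Step 3: the uncertainty principle.** Put
$$Z=\theta K^2(n_++in_-\cos y),\qquad\Theta=2a\tau^3\cos^2y\,(1-n_+^2)^{3/2}(1-n_-^2)^{3/2}.$$
Since $\{z_+,z_-\}=-2a\cos y$,
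$$h\{\operatorname{Re}Z,\operatorname{Im}Z\}\in-\theta^2K^4\Theta+\tau S.$$
Indeed, the terms in which a derivative falls on $\theta K^2$ or on $\cos y$ lie in $h\tau^{-4-6-8}S=\tau S$. Applying (C1) to $\mathrm{Op}(Z)^*\mathrm{Op}(Z)\ge0$ gives
$$\mathrm{Op}(|Z|^2-\theta^2K^4\Theta)\ge-C\tau.$$
Therefore $\mathrm{Op}(R_1)\le\mathrm{Op}(R_2)+C\tau$, where
$$R_2:=R_1+c_2(|Z|^2-\theta^2K^4\Theta)\le C-c_2\theta^2K^4(W+\Theta).$$

We claim that $K^4(W+\Theta)\ge cK$ on $\operatorname{supp}\theta$. If $\max|z_\pm|\ge\tau^8$, then $W\ge\frac12$ and this is clear. Otherwise $|q|\le\tau^{16}$ and $|\sin y|\le C\tau^8$. Then $K\ge c/\tau$ and $\Theta\ge c\tau^3$, which again proves the claim. Hence
$$R_2\le C_0-c_3\theta^2K,\qquad R_2\in\tau^{-5}S,\tag{10}$$
with $C_0,c_3>0$ independent of $\delta$.

**Step 4: conclusion.** Fix $\kappa>0$ with $\kappa C_0\le\frac1{4(t_1-t_0)}$. On $\operatorname{supp}f_\delta$ we have $\theta=1$, and $K\ge c\delta^{-1/6}$ once $\tau^6\le\delta$. By (7) and (10), we can fix $\delta$ so small that $f_\delta+\kappa R_2\le\kappa C_0$ everywhere, for all small $h$.

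By (C2), the operator $\Phi=\mathrm{Op}(\phi_0+\kappa\phi_1)$ satisfies $\mathbf D\Phi\le\kappa C_0+O(\tau)$. At both endpoints it equals $\chi(|hD+b|)$. Lemma 7 completes the proof. ∎

### 3.3. Ridges

Now let $n=2$. For a primitive $m\in\mathbb Z^2$, let $e=m/|m|$ and let $v\perp e$ be a unit vector. Write $\eta=\xi\cdot e$, $k=\xi\cdot v$ and $y=m\cdot x$. A *ridge* is a symmetric matrix field with quadratic form
$$2b(t)\eta k-c(t)k^2\sin^2y,\qquad c\ge0.$$
Since $v\cdot D$ commutes with functions of $y$, the corresponding operator $-h^2\operatorname{div}((1+A)\nabla)$ is exactly $\mathrm{Op}(p)$, where
$$p=(\eta+bk)^2-ck^2\sin^2y+(1-b^2)k^2.\tag{11}$$

The next lemma says that ridges do not displace nonresonant frequencies.

**Lemma 9.** *Consider a sum of ridges with disjoint compact time supports in $(t_0,t_1)$. Assume that, for all $r$,*
$$\sum_i\big(\|b_i\|_{C^r}+|m_i|^r\|c_i\|_{C^r}\big)<\infty.$$
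*Let $\Omega\subset\mathbb R^2\setminus0$ be an open cone on which $|e_i\cdot\xi|\ge\delta_i|\xi|$. Assume $\inf\delta_i>0$ and $|b_i|+\sqrt{c_i}\le\delta_i/10$. If $\mathcal C\subset O\subset\Omega$, with $\mathcal C$ compact and $O$ open, then*
$$\|\mathbf 1_{hD\notin O}\,U\,\mathbf 1_{hD\in\mathcal C}\|=O(h^\infty).$$
*The estimate is uniform over families that satisfy the hypotheses uniformly.*

*Proof.* Take $\chi\in C_c^\infty(O)$ equal to $1$ on $\mathcal C$. Consider one ridge and drop its index. Put $\zeta=\eta+bk$ and $q=\zeta^2-ck^2\sin^2y$. On the region $|\eta|>\delta|\xi|/2$ we have $q\ge0.15\,\delta^2|\xi|^2$. There we define
$$I=\frac{\operatorname{sgn}\zeta}{2\pi}\int_0^{2\pi}(q+ck^2\sin^2y')^{1/2}dy',\qquad J=kv+(I-bk)e.$$
Then $\{p,J\}=0$ and $|J-\xi|\le\sqrt c\,|\xi|$. In particular, $J\in\Omega$ forces $|\eta|\ge0.8\,\delta|\xi|$. So $\chi(J)$ extends smoothly by zero.

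For fixed $k$, the orbits in $(y,\eta)$ are periodic, and
$$2I_q\langle\zeta\rangle=1,\qquad I_c=k^2I_q\langle\sin^2y\rangle.$$
Hence
$$\partial_tJ=\big(I_q(2\dot bk\zeta-\dot ck^2\sin^2y)+I_c\dot c-\dot bk\big)e$$
has zero mean. Formula (6) gives $Y$ with $\{p,Y\}=-\partial_t[\chi(J)]$.

Both $\chi(J)-\chi(\xi)$ and $|m|Y$ are smooth functions of $(y,\xi,b,c,\dot b,\dot c)$, with bounds uniform over the ridges. They vanish when $c=\dot c=0$. Their $C^r$ norms in $(t,x,\xi)$ are thus at most $C_r|m|^r\|c\|_{C^{r+1}}$. So the series
$$\phi=1-\chi(\xi)-\sum_i\big(\chi(J_i)-\chi(\xi)+hY_i/\sigma\big)$$
converges in $C^\infty$. It equals $1-\chi(\xi)$ at both endpoints, and (C3) gives $\mathbf D\,\mathrm{Op}(\phi)\in\mathrm{Op}(hS)$. Apply Lemma 7. ∎

### 3.4. The accelerating metric

Enumerate the rationals of $(0,1)$ as $\varepsilon_1,\varepsilon_2,\dots$. Let $\Omega_j$ be the cone of polar angles in $(4^{-j},2\cdot4^{-j})$.

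For each $j$, choose two distinct nearby unit vectors $v,v'\in\Omega_j$ with rational slopes. Let $T>0$ be the tangent of the angle between them. Orient their unit normals $e,e'$ so that
$$v'=\frac{v+Te}{\sqrt{1+T^2}},\qquad e'=\frac{Tv-e}{\sqrt{1+T^2}}.$$
The same relations hold with primed and unprimed vectors exchanged.

Let $A_j$ be the sum of two ridges, first in the frame $(e,v)$ and then in the frame $(e',v')$, with successive disjoint time supports in $(2^{-j},2^{1-j})$. In each ridge $c=a^2$, and four phases occur in order:

1. $a$ increases strictly from $0$ to $a_*$, with $\dot a>0$ in between, while $b=0$.
2. $b$ moves from $0$ to $-T$, while $a=a_*$.
3. $a$ decreases in the same way to $0$, while $b=-T$.
4. $b$ returns to $0$, while $a=0$.

Choose first $T$ and then $a_*$ so small that both ridges satisfy
$$\|b\|_{C^j}\le\varepsilon_j10^{-j-2},\qquad|m|^j\|a^2\|_{C^j}\le\varepsilon_j100^{-j-2}.\tag{12}$$
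Then $A=\sum_jA_j/\varepsilon_j$ is smooth and $|A|\le\frac12$. Extend it periodically in $t$.

Fix $j$ and define
$$\Gamma(r,R)=\{\xi:\ \xi\cdot v\ge R,\ |\xi\cdot e|\le r\,\xi\cdot v\}.$$
Define $\Gamma'(r,R)$ likewise with the primed frame. For a given propagator $U$, write $\Gamma_1\Rightarrow\Gamma_2$ if
$$\|\mathbf 1_{D\notin\Gamma_2}U\mathbf 1_{D\in\Gamma_1}\|=O(R^{-\infty}).$$

Choose $0<r_0<r_1<r_2<\min(T/4,a_*/2)$ so that $\Gamma(r_2,1)\subset\Omega_j$ and
$$r_3:=\frac{r_2}{1+3T^2/4}<r_0.$$
Let $\mathcal E_j\subset(0,1)$ be a small compact interval centred at $\varepsilon_j$. We require that on $\mathcal E_j$ the ratio $s=\varepsilon/\varepsilon_j$ is admissible in Lemma 8 and satisfies $|s-1|T\le r_2-r_1$.

**The two ridges of index $j$.** The first ridge conserves $k$. For fixed $k>0$, the frequencies form a progression $\xi_0+m\mathbb Z$. By (11), the evolution on this progression is, up to a scalar phase, that of Lemma 8 with
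$$h=|m|/k,\qquad\sigma=|m|^2/\omega,\qquad\zeta=\eta/k+sb.$$
Phase 4 is a Fourier multiplier and moves no frequencies. So, up to $O(k^{-\infty})$, frequencies with $|\eta/k|\le r_0$ are sent to frequencies
$$\xi=k\big(v+(T+\vartheta)e\big),\qquad|\vartheta|\le r_2.$$
For these,
$$\xi\cdot v'=k\,\frac{1+T^2+T\vartheta}{\sqrt{1+T^2}}\ge\Lambda k,\qquad\frac{|\xi\cdot e'|}{\xi\cdot v'}=\frac{|\vartheta|}{1+T^2+T\vartheta}\le r_3,$$
where $\Lambda=(1+3T^2/4)/\sqrt{1+T^2}>1$. Thus the first ridge gives $\Gamma(r_0,R)\Rightarrow\Gamma'(r_3,\Lambda R)$. By symmetry, the second gives $\Gamma'(r_0,R)\Rightarrow\Gamma(r_3,\Lambda R)$.

**The other ridges.** By (12), the ridges of $\varepsilon A$ with index $i\ne j$ satisfy the hypotheses of Lemma 9 on $\Omega_j$, with $\delta_i=\frac14\max(4^{-i},4^{-j})$. Apply that lemma on $[0,2^{-j}]$ and on $[2^{1-j},2\pi]$, and sum over dyadic frequency ranges.

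For a fixed $r\in(r_3,r_0)$, one full period therefore gives
$$\Gamma(r,R)\Rightarrow\Gamma(r_0,\Lambda^{-1/2}R)\Rightarrow\Gamma'(r_3,\Lambda^{1/2}R)\Rightarrow\Gamma(r_3,\Lambda^{3/2}R)\Rightarrow\Gamma(r,\Lambda R).$$
From now on $U$ is the propagator over a period and $\Pi_R=\mathbf 1_{D\in\Gamma(r,R)}$. Since $\Pi_Ru=\Pi_RU^*Uu$, we conclude that
$$\|\Pi_Ru\|\le\|\Pi_{\Lambda R}Uu\|+O(R^{-\infty})\|u\|.\tag{13}$$
This is uniform for $\varepsilon\in\mathcal E_j$ and $\omega$ in compact subsets of $(0,\infty)$.

For $n>2$, extend the matrix $A$ by zero entries. The functions of $(x_1,x_2)$ form a reducing subspace, so (13) persists with $\Gamma\subset\mathbb R^2\times\{0\}$.

Put $\mathcal E=\bigcup_j\operatorname{int}\mathcal E_j$. This set is open and dense in $(0,1)$.

### 3.5. Growth and non-existence

*Proof of (i).* Iterating (13) gives
$$\|\Pi_{\Lambda^lR}U^lu\|\ge\|\Pi_Ru\|-\epsilon(R)\|u\|\qquad(l\ge0),$$
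with $\epsilon(R)=O(R^{-\infty})$. The set of smooth $u$ for which the right side is positive for some $R$ is open. It is also dense: add $R^{-N}e^{i\xi\cdot x}$ to a trigonometric polynomial, with $\xi\in\Gamma(r,R)$, $|\xi|\le CR$, and first $N$ and then $R$ large.

For such data, $\|U^lu\|_{H^s}\ge c\Lambda^{sl}$. The bound at intermediate times follows because the propagators over at most one period are uniformly bounded on $H^s$.

*Proof of (ii).* For $\lambda=(\varepsilon,\rho,\omega)$, the period map of (1) has the form $u\mapsto U_\lambda u+G_\lambda g$. If an orbit is bounded in $H^s$, a weak limit of its Cesàro means is a fixed point in $H^s$.

Fix $s\in(0,2]$, a number $M$, and a compact set $\mathcal K\subset\mathcal E_j\times\mathbb R\times(0,\infty)$. Let $\mathcal F$ be the set of $g$ that admit a fixed point with $\|u\|_{H^s}\le M$ for some $\lambda\in\mathcal K$. It is closed, and countably many such sets cover all cases. It suffices to show that $\mathcal F$ has empty interior.

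Suppose $\mathcal F$ contains a neighbourhood of $g_0$. For a large integer $R$, choose $R$ lattice points in $\Gamma(r,R)\setminus\Gamma(r,\Lambda R)$. Let $\beta_R\ge0$ be a rescaled bump function of integral one, supported in $(2\pi-R^{-3},2\pi)$. For a sufficiently large fixed $N$, and every subset $\mathcal S$ of the chosen points,
$$g_{\mathcal S}=g_0+R^{-N}\beta_R(t)\sum_{\xi\in\mathcal S}e^{i\xi\cdot x}\in\mathcal F.$$

There are $2^R$ subsets and three parameters. So two distinct subsets $\mathcal S,\mathcal S'$ have parameters with $|\lambda-\lambda'|\le C2^{-R/3}$. Duhamel's formula and interpolation give
$$\|(U_\lambda-U_{\lambda'})u\|\le C|\lambda-\lambda'|^{s/2}\|u\|_{H^s},\qquad\|(G_\lambda-G_{\lambda'})g\|\le C|\lambda-\lambda'|\,\|g\|_{C^2}.$$
The difference $w$ of the two fixed points therefore satisfies
$$w=U_\lambda w+G+O_{L^2}(e^{-cR}),\qquad G=G_\lambda(g_{\mathcal S}-g_{\mathcal S'}).\tag{14}$$
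The metric is flat on $\operatorname{supp}\beta_R$, and the phases of the chosen modes vary there by $O(1/R)$. Hence
$$\Pi_RG=G,\qquad\Pi_{\Lambda R}G=0,\qquad\|G\|\ge cR^{-N}.$$

Combine (13) with (14) and iterate $R$ times. Since $\|w\|_{H^s}\le2M$, this gives
$$\|\Pi_Rw\|\le\|\Pi_{\Lambda^RR}\,w\|+CRe^{-cR}+O(R^{-\infty})=O(R^{-\infty}).$$
But $\|U_\lambda w\|=\|w\|$, so (14) also gives
$$\|G\|^2=2\operatorname{Re}\langle\Pi_Rw,G\rangle+O(e^{-cR})=O(R^{-\infty}).$$
This contradicts $\|G\|\ge cR^{-N}$. ∎

## 4. Proof of Proposition 3

The symmetry hypotheses follow by inspection. A quasi-periodic solution solves $Lu=\varepsilon g$, where now
$$L=i\omega\cdot\partial_\varphi-(1+\varepsilon)\Delta-\varepsilon\sin x_1\,\partial_{x_2}.$$
For $\Psi=e^{i\ell\varphi_1+ikx_2}\psi(x_1)$, the transpose of $L$ acts by
$$L^{\mathsf T}\Psi=\varepsilon k\,e^{i\ell\varphi_1+ikx_2}\big(-h^2\partial_{x_1}^2+i\sin x_1-E\big)\psi,$$
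where
$$h^2=\frac{1+\varepsilon}{\varepsilon k},\qquad E=-\frac{\omega_1\ell+(1+\varepsilon)k^2}{\varepsilon k}.$$
Let $\varepsilon,|\omega_1|\in[1/N,N]$. For large $k$, choose an integer $\ell=O(k^2)$ with $E\in[1,2]$.

The phase $S(y)=-\int_0^y(E-i\sin y')^{1/2}dy'$ satisfies $\operatorname{Im}S\ge cy^2$ near $0$. Solve the transport equations
$$2S'a_j'+S''a_j=ia_{j-1}'',\qquad a_{-1}=0,\quad a_0(0)=1,\quad a_j(0)=0\ \ (j\ge1).$$
With a cutoff $\chi$ equal to $1$ near $0$, put $\psi=\chi e^{iS/h}\sum_{j<J}h^ja_j$. For large $J$,
$$\psi(0)=1,\qquad\|\psi\|_{H^1}=O(k^{1/2}),\qquad\|L^{\mathsf T}\Psi\|=O(k^{-N-2}).$$

Let $\mathcal D_k(y)=\sum_{|j|\le k^3}e^{ijy}$. The $H^1$ bound gives $\frac1{2\pi}\int\mathcal D_k\psi=1+o(1)$. So we can choose an increasing sequence of integers $k_N$ such that, for $k=k_N$ and all $\varepsilon,|\omega_1|\in[1/N,N]$,
$$|\ell|\le k_N^3,\qquad\Big|\int\mathcal D_{k_N}\psi\Big|\ge1,\qquad\|L^{\mathsf T}\Psi\|\le k_N^{-N-1}.$$
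The function
$$g=\sum_Nk_N^{-N}\,\mathcal D_{k_N}(\varphi_1)\,\mathcal D_{k_N}(x_1)\sin(k_Nx_2)$$
is smooth and has the required symmetries. If $Lu=\varepsilon g$ with $u\in L^2$, then for all large $N$,
$$c\,\varepsilon k_N^{-N}\le\Big|\int u\,L^{\mathsf T}\Psi\Big|\le\|u\|\,k_N^{-N-1}.$$
This is impossible. ∎
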